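# A short proof of Castravet's theorem on the Cox ring of $\overline M_{0,6}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castravet proved that the Cox ring of $\overline M_{0,6}$ is generated by the sections of the 25 boundary divisors and the 15 Keel–Vermeire divisors. We give a short proof, which is elementary and valid over any field. We restrict a section to a suitably chosen boundary divisor $\mathbb P^1\times\mathbb P^1$, expand it in monomials, and lift each monomial by solving a $3\times3$ transportation problem.

## 1. Introduction

Let $X=\overline M_{0,6}$ and $\operatorname{Cox}(X)=\bigoplus_{D\in\operatorname{Pic}X}H^0(X,D)$. The boundary of $X$ consists of fifteen divisors $\Delta_{ij}$ and ten divisors $\Delta_{ijk}$. Each of the fifteen partitions of the markings into three pairs gives a *Keel–Vermeire divisor*. It is the closure of the locus in $M_{0,6}$ where some involution of $\mathbb P^1$ exchanges the two points of each pair. We call these forty prime divisors *special*.

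**Theorem** (Castravet [C, Theorem 1.4]). *Each special divisor has a unique section up to scalar, and these forty sections generate $\operatorname{Cox}(X)$.*

In particular, the special divisors generate the effective cone of $X$.

### Previous work

Keel and Vermeire [V] showed that the boundary does not generate the effective cone. Hassett and Tschinkel [HT] proved, with a computer check, that the forty special divisors do. Finite generation of $\operatorname{Cox}(X)$ in characteristic zero also follows from the fact that $X$ is a log Fano threefold [HK], but this gives no generators.

Castravet's proof is the only proof of the Theorem that I know of. Bernal Guillén and Maclagan [BM] take it as input when they compute the relations. Doran, Giansiracusa and Jensen [DGJ] state the result over any field, referring to [C]. Braun [B], who has recently shown that finite generation fails for seven points, also refers to [C] for six.

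Castravet restricts sections to a boundary divisor $\Delta_{ij}\cong\overline M_{0,5}$ and lifts them back. Her proof has two main cases, according to whether the restriction has certain forced base points. It requires the Cox ring of a special seven-point blow-up of $\mathbb P^2$, an effectivity criterion with nine families of inequalities on a toric threefold, and several algorithms for rewriting monomials that do not lift.

### What is new

The contribution of this paper is the proof. It rests on three ideas.

1. We use the canonical class and the fifteen $\Delta_{ij}$ as coordinates on $\operatorname{Pic}X$. A class becomes an integer together with a weighting of the edges of the complete graph on six vertices. Up to symmetry, only four inequalities are needed.
2. We restrict to a divisor $\Delta_{ijk}\cong\mathbb P^1\times\mathbb P^1$, chosen according to the heaviest edges. The forced base points then lie on two fibres of one ruling, and expanding a polynomial accounts for them.
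3. Every monomial in this expansion lifts directly to a product of boundary sections. The exponents are found by the max-flow min-cut theorem.

None of the three auxiliary ingredients of [C] listed above is needed.

The induction by restricting and lifting comes from [C] and [CT]. The idea of obtaining inequalities by restricting to the special divisors comes from [HT] and [C]. Lemma 3 is Castravet's multiplicity estimate [C, Proposition 6.1], which we reprove. Beyond textbook algebraic geometry, we quote only the standard facts in Section 2.

## 2. Standard facts

Global sections commute with field extension, so we assume that the ground field is algebraically closed. Its characteristic is arbitrary.

**The boundary** [Kn, Ke]. The variety $X$ is a smooth projective threefold. The group $S_6$ acts on it and permutes the special divisors. The boundary divisors $\Delta_T=\Delta_{T^c}$, for $T\subset\{1,\dots,6\}$ with $2\le|T|\le4$, have simple normal crossings. Two of them, $\Delta_T$ and $\Delta_U$, meet if and only if one of $T,T^c$ is contained in one of $U,U^c$. We have
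$$\Delta_{123}\cong\overline M_{0,4}\times\overline M_{0,4}=\mathbb P^1\times\mathbb P^1 .$$
On this surface, $\Delta_{23},\Delta_{13},\Delta_{12}$ cut out three distinct fibres of the first projection, and $\Delta_{56},\Delta_{46},\Delta_{45}$ cut out three distinct fibres of the second.

**Kapranov's model** ([Ka]; see [H, §6] for arbitrary characteristic). Send the configuration $(z_1,z_2,z_3,z_4,0,\infty)$ to $[z_1:z_2:z_3:z_4]$. Let $p_1,\dots,p_4$ be the coordinate points of $\mathbb P^3$, and let $p_5=[1:1:1:1]$. This map identifies $X$ with the blow-up of $\mathbb P^3$ at the five points $p_i$ and then along the proper transforms of the ten lines $l_{ij}=\overline{p_ip_j}$.

Thus $\operatorname{Pic}X$ is free of rank 16, with basis the hyperplane class $H$ and the exceptional divisors $E_i,E_{ij}$. For $\{i,j,k,l,m\}=\{1,\dots,5\}$, the boundary classes and the canonical class $K$ are given by
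$$
\begin{gathered}
\Delta_{i6}=E_i,\qquad \Delta_{ij6}=E_{ij},\qquad -K=4H-2\sum E_i-\sum E_{ij},\\
\Delta_{ij}=H-E_k-E_l-E_m-E_{kl}-E_{km}-E_{lm}.
\end{gathered}\tag{1}
$$
In particular, the boundary divisors generate $\operatorname{Pic}X$.

The involutions exchanging $0$ and $\infty$ are the maps $z\mapsto c/z$. Hence the Keel–Vermeire divisor $Q$ of the partition $12|34|56$ is the proper transform of the smooth quadric $z_1z_2=z_3z_4$. Its class is
$$Q=2H-\sum E_i-E_{13}-E_{14}-E_{23}-E_{24},$$
which agrees with the definition in [C].

**Transportation** [FF]. Let $u_i,v_a,d_{ia}$ be nonnegative integers, indexed by rows $i$ and columns $a$, with $\sum u_i=\sum v_a=n$. Suppose that for every set $I$ of rows and every set $J$ of columns,
$$\sum_{i\in I,\ a\in J}d_{ia}\ \ge\ \sum_{i\in I}u_i+\sum_{a\in J}v_a-n.\tag{2}$$
Then there is an integer matrix $(t_{ia})$ with $0\le t_{ia}\le d_{ia}$, row sums $u_i$ and column sums $v_a$.

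This is the integral max-flow min-cut theorem for the network with arcs $\text{source}\to i\to a\to\text{sink}$ of capacities $u_i,d_{ia},v_a$. Condition (2) says that every cut has capacity at least $n$.

## 3. Coordinates and inequalities

**Lemma 1.** *For each $D\in\operatorname{Pic}X$ there are unique integers $n$ and $e_{ij}=e_{ji}$ such that*
$$2D=-nK-\sum_{1\le i<j\le6}e_{ij}\Delta_{ij}.\tag{3}$$
*These coordinates are additive in $D$ and determine $D$. For the boundary divisors they are as follows.*

- *The divisor $\Delta_{ij}$ has $e_{ij}=-2$, and its other coordinates are zero.*
- *For $|T|=3$, the divisor $\Delta_T$ has $n=1$. It has $e_{ij}=1$ if $i,j$ lie on the same side of the partition $T|T^c$, and $e_{ij}=0$ otherwise.*

*Proof.* By (1),
$$\Delta_{12}+\Delta_{13}+\Delta_{23}+\Delta_{45}=-K-E_4-E_5-2E_{45}.$$
Since $E_{45}=\Delta_{456}=\Delta_{123}$, this says
$$2\Delta_{123}=-K-(\Delta_{12}+\Delta_{13}+\Delta_{23})-(\Delta_{45}+\Delta_{46}+\Delta_{56}).$$
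By symmetry, every boundary divisor has an expression (3) with the stated coefficients. Hence every class has an expression (3). The sixteen classes $K,\Delta_{ij}$ therefore form a basis of $\operatorname{Pic}X\otimes\mathbb Q$, which gives uniqueness and additivity. Finally, $2D$ determines $D$ because $\operatorname{Pic}X$ is torsion-free. ∎

We use five curves, each the proper transform of the curve described in the table. Recall that $E_5$ is a plane blown up at four points, the directions of $l_{15},\dots,l_{45}$. The middle column lists all nonzero intersection numbers with the basis $H,E_i,E_{ij}$.

| Curve $C$ | Intersection numbers | $2D\cdot C$ |
|---|---|---|
| $C_1$: a general conic in $E_5$ through the four points | $E_5:-2$; $\ E_{15},E_{25},E_{35},E_{45}:1$ | $2e_{56}$ |
| $C_2$: a general fibre of $E_{45}\to l_{45}$ | $E_{45}:-1$ | $n-e_{12}-e_{13}-e_{23}$ |
| $C_3$: a general line in $E_5$ through the direction of $l_{15}$ | $E_5:-1$; $\ E_{15}:1$ | $n+e_{56}-e_{12}-e_{13}-e_{14}$ |
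| $C_4$: the section of $z_1z_2=z_3z_4$ by a general plane through $p_5$ | $H:2$; $\ E_5,E_{13},E_{14},E_{23},E_{24}:1$ | $2n-e_{12}-e_{34}-e_{56}$ |
| $L=\Delta_{12}\cap\Delta_{34}$: the line $z_1=z_2,\ z_3=z_4$ | $H,E_5,E_{12},E_{34}:1$ | $e_{12}+e_{34}-e_{56}$ |

The last column follows from the middle one by (1) and (3). For example, (1) gives
$$K\cdot L=0,\qquad \Delta_{12}\cdot L=\Delta_{34}\cdot L=-1,\qquad \Delta_{56}\cdot L=1,$$
and $\Delta_{ij}\cdot L=0$ for all other pairs. The group $S_6$ fixes $K$ and permutes the $\Delta_{ij}$. So the formulas in the last column, with indices permuted, also hold for the translates of these curves.

**Lemma 2.** *Suppose that $D$ has a section that does not vanish identically on any special divisor. Then the following inequalities hold, as do all those obtained from them by permuting $1,\dots,6$:*
$$e_{56}\ge0,\tag{I1}$$
$$e_{12}+e_{13}+e_{23}\le n,\tag{I2}$$
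$$e_{12}+e_{13}+e_{14}\le n+e_{56},\tag{I3}$$
$$e_{12}+e_{34}+e_{56}\le 2n.\tag{I4}$$

*Proof.* The curves $C_1,C_2,C_3,C_4$ are irreducible and sweep out dense subsets of $\Delta_{56},\Delta_{123},\Delta_{56},Q$ respectively. The section is therefore nonzero on a general curve of each family, so $D\cdot C_1,\dots,D\cdot C_4\ge0$. The same applies to their translates under $S_6$. ∎

**Lemma 3.** *Every nonzero $f\in H^0(X,D)$ vanishes to order at least $-D\cdot L$ at each point of $L$. The same holds for each translate of $L$ under $S_6$.*

*Proof.* The curve $L\cong\mathbb P^1$ is the transverse intersection of $\Delta_{12}$ and $\Delta_{34}$, and both have degree $-1$ on it. Its ideal sheaf $\mathcal I$ therefore satisfies $\mathcal I/\mathcal I^2\cong\mathcal O_L(1)^{\oplus2}$. Let $\mu\ge0$ be maximal such that $f$ is a section of $\mathcal I^\mu(D)$. Then $f$ induces a nonzero section of
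$$(\mathcal I^\mu/\mathcal I^{\mu+1})(D)\cong\mathcal O_L(\mu+D\cdot L)^{\oplus(\mu+1)}.$$
Hence $\mu\ge-D\cdot L$. ∎

## 4. Boundary divisors disjoint from $\Delta_{123}$

Put $S=\Delta_{123}$. From now on, the indices always satisfy
$$\{i,j,k\}=\{1,2,3\},\qquad\{a,b,c\}=\{4,5,6\}.$$
We rename the coordinates of a class by setting
$$u_i=e_{jk},\qquad v_a=e_{bc},\qquad w_{ia}=e_{ia},$$
and we put
$$d_{ia}=\tfrac12(u_i+v_a-w_{ia}).$$
By the last row of the table, $d_{ia}$ is the degree of the class on the curve $L_{ia}=\Delta_{jk}\cap\Delta_{bc}$. In particular, it is an integer.

**Lemma 4.** *Let $G$ be a class with $u_i,v_a\ge0$ and $\sum u_i=\sum v_a=n$. Suppose that, for all choices of indices:*

- (a) $d_{ia}\ge0$;
- (b) $u_i+v_a+w_{ia}\le2n$;
- (c) $w_{ia}+w_{ib}\le n$ *and* $w_{ia}+w_{ja}\le n$;
- (d) $w_{i4}+w_{i5}+w_{i6}\le n+u_i$ *and* $w_{1a}+w_{2a}+w_{3a}\le n+v_a$.

*Then $G$ is a nonnegative integer combination of boundary divisors disjoint from $S$.*

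*Proof.* We check (2). The hypotheses are symmetric in rows and columns, so we may assume $|I|\le|J|$. If $I$ is empty, the right side of (2) is at most zero. Otherwise there are three possibilities.

- If $|J|=1$, then (2) is (b).
- If $J=\{a,b\}$, then (c) and $v_a+v_b=n-v_c$ give $d_{ia}+d_{ib}\ge u_i-v_c/2$. Sum over $i\in I$. Since $|I|\le2$, the left side of (2) is at least $\sum_{i\in I}u_i-v_c$, which is the right side.
- If $|J|=3$, then (d) gives $d_{i4}+d_{i5}+d_{i6}\ge u_i$. Summing over $i\in I$ gives (2).

So there are integers $0\le t_{ia}\le d_{ia}$ with row sums $u_i$ and column sums $v_a$. We claim that
$$G=\sum_{i,a}t_{ia}\,\Delta_{jka}+\sum_{i,a}(d_{ia}-t_{ia})\,\Delta_{ia}.\tag{4}$$

We compute the coordinates of the right side by Lemma 1. The coefficient $t_{ia}$ belongs to the partition $jka|ibc$, which is obtained from $123|456$ by exchanging $i$ and $a$. So the coordinates $n$, $e_{jk}$, $e_{bc}$ of the right side are
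$$\sum_{i,a}t_{ia}=n,\qquad\sum_a t_{ia}=u_i,\qquad\sum_i t_{ia}=v_a .$$
The markings $i$ and $a$ lie on the same side of the partition belonging to $t_{i'a'}$ if and only if exactly one of $i'=i$ and $a'=a$ holds. So the coordinate $e_{ia}$ of the right side is
$$(u_i-t_{ia})+(v_a-t_{ia})-2(d_{ia}-t_{ia})=w_{ia}.$$
This proves (4). By the criterion in Section 2, none of the divisors $\Delta_{jka}$, $\Delta_{ia}$ meets $S$. ∎

## 5. Proof of the Theorem

A *boundary monomial* is a product, possibly empty, of the defining sections of boundary divisors.

**Proposition 5.** *Let $D$ satisfy (I1)–(I4) and all their permutations. Number the markings so that $e_{12}$ is the largest of the fifteen coordinates $e_{pq}$, and $e_{56}$ is the largest of those with $p,q\in\{3,4,5,6\}$. Then every $f\in H^0(X,D)$ agrees on $S=\Delta_{123}$ with a linear combination of boundary monomials of degree $D$.*

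*Proof.* We may assume $f|_S\ne0$. Since $u_3=e_{12}$ and $v_4=e_{56}$, the numbering gives
$$w_{ia}\le u_3\ \text{ for all } i,a,\qquad w_{35},\,w_{36}\le v_4.\tag{5}$$

**Step 1: expand $f|_S$.** On $S=\mathbb P^1\times\mathbb P^1$, let $\xi_i$ be a linear form on the first factor that defines $\Delta_{jk}\cap S$. Let $\eta_a$ be a linear form on the second factor that defines $\Delta_{bc}\cap S$. Any two of the $\xi_i$ are linearly independent, and so are any two of the $\eta_a$.

The curve $C_2\subset S$ has $\Delta_{12}\cdot C_2=1$ and $\Delta_{45}\cdot C_2=0$, so it has the form $\mathbb P^1\times\{\mathrm{pt}\}$. By the table and symmetry, $f|_S$ is a form of bidegree $(r,s)$, where
$$2r=n-\sum u_i,\qquad 2s=n-\sum v_a.\tag{6}$$
Write
$$f|_S=\sum_{\alpha_1+\alpha_2=r}\xi_1^{\alpha_1}\xi_2^{\alpha_2}\,g_\alpha,$$
where each $g_\alpha$ is a form of degree $s$ on the second factor.

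The point $\xi_i=\eta_a=0$ lies on $L_{ia}$. By Lemma 3, $f|_S$ vanishes there to order at least $-d_{ia}$. For $i\in\{1,2\}$, the summands involve distinct powers of the local coordinate $\xi_i/\xi_{3-i}$, so each summand vanishes to at least this order. Hence $g_\alpha$ is divisible by $\eta_4^{\gamma_4}\eta_5^{\gamma_5}\eta_6^{\gamma_6}$, where
$$\gamma_a=\gamma_a(\alpha)=\max\{0,\ -d_{1a}-\alpha_1,\ -d_{2a}-\alpha_2\}.$$
Expand the quotient as a polynomial in $\eta_5,\eta_6$. This writes $f|_S$ as a linear combination of monomials of bidegree $(r,s)$ of the form
$$M=\xi_1^{\alpha_1}\xi_2^{\alpha_2}\eta_4^{\beta_4}\eta_5^{\beta_5}\eta_6^{\beta_6},\qquad\beta_4=\gamma_4,\quad\beta_5\ge\gamma_5,\quad\beta_6\ge\gamma_6.\tag{7}$$

**Step 2: lift each monomial.** Fix $M$ as in (7), and put $\alpha_3=0$. The effective boundary divisor
$$B=\alpha_1\Delta_{23}+\alpha_2\Delta_{13}+\beta_4\Delta_{56}+\beta_5\Delta_{46}+\beta_6\Delta_{45}$$
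cuts out the divisor of $M$ on $S$.

It suffices to show that $G=D-B$ satisfies the hypotheses of Lemma 4. Indeed, then $D\sim B+B'$, where $B'$ is an effective boundary divisor disjoint from $S$. The boundary monomial defining $B+B'$ has degree $D$. Its restriction to $S$ has the same divisor as $M$, so it is a nonzero scalar multiple of $M$.

By Lemma 1, $G$ has the same $n$ and $w_{ia}$ as $D$. Its other quantities, which we mark with primes, are
$$u_i'=u_i+2\alpha_i,\qquad v_a'=v_a+2\beta_a,\qquad d_{ia}'=d_{ia}+\alpha_i+\beta_a.$$
By (I1) and (6), we have $u_i',v_a'\ge0$ and $\sum u_i'=\sum v_a'=n$.

Condition (c) follows from (I1) and (I2). Condition (d) follows from (I3), since $u_i'\ge u_i$ and $v_a'\ge v_a$. Condition (a) holds for $i\in\{1,2\}$ because $\beta_a\ge\gamma_a$. It holds for $i=3$ because $w_{3a}\le u_3$ by (5).

It remains to check (b), which reads $u_i'+v_a'+w_{ia}\le2n$. Recall that $u_i'\le n$ and $v_a'\le n$.

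- If $i\ne3$, then (5) gives $u_i'+w_{ia}\le u_i'+u_3'\le n$.
- If $i=3$ and $a\ne4$, then (5) gives $v_a'+w_{3a}\le v_a'+v_4'\le n$.
- If $(i,a)=(3,4)$ and $\beta_4=0$, then $u_3'+v_4'+w_{34}=e_{12}+e_{56}+e_{34}\le2n$ by (I4).
- If $(i,a)=(3,4)$ and $\beta_4>0$, then $\beta_4=\gamma_4$ implies $d'_{j4}=0$ for some $j\in\{1,2\}$. Thus $v_4'=w_{j4}-u_j'\le w_{j4}$, and (c) gives $v_4'+w_{34}\le w_{j4}+w_{34}\le n$.

So Lemma 4 applies to $G$. ∎

**Proof of the Theorem.** The table gives
$$\Delta_{56}\cdot C_1=-2,\qquad\Delta_{123}\cdot C_2=-1,\qquad Q\cdot C_4=-1.$$
By symmetry, a dense subset of each special divisor $E$ is swept out by irreducible curves on which $E$ has negative degree. Every member of $|E|$ therefore contains $E$, and so equals $E$. Thus $H^0(X,E)$ is spanned by a single section $x_E$.

Let $R\subset\operatorname{Cox}(X)$ be the subalgebra generated by the forty sections $x_E$, and fix an ample class $A$. We prove $H^0(X,D)\subset R$ by induction on the integer $D\cdot A^2$. If this integer is negative, then $H^0(X,D)=0$. Since $E\cdot A^2>0$ for each special divisor $E$, the induction hypothesis gives
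$$x_E\cdot H^0(X,D-E)\subset R.$$
In other words, every section of $D$ that vanishes identically on a special divisor lies in $R$.

Now let $f$ be any other section of $D$. By Lemma 2, the class $D$ satisfies (I1)–(I4) and all their permutations. After renumbering the markings, Proposition 5 gives $g\in R\cap H^0(X,D)$ such that $f-g$ vanishes identically on the special divisor $\Delta_{123}$. Hence $f-g\in R$, and so $f\in R$. ∎
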